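# A short proof of the $L^2$ decay for the co-rotational FENE model, and the exact range of its validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo and Yin stated that the velocity in the co-rotational FENE dumbbell model decays in $L^2(\mathbb R^d)$ like $(1+t)^{-d/4}$ for $d\ge3$, and logarithmically for $d=2$. We give one short argument for all $d\ge2$, with no bootstrap, smallness assumption or Littlewood–Paley theory. For $d=2$ it gives the rate $(1+t)^{-1/2}$ under their hypotheses. For $d\ge3$ we show that their statement is false without a further low-frequency condition, and we prove it for exactly those data for which it is true.

## 1. Introduction

### The model

Let $d\ge2$ and $k>0$, and let $B$ be the unit ball of $\mathbb R^d$. Put $\mathcal U(R)=-k\log(1-|R|^2)$, $w=e^{-\mathcal U}/\int_Be^{-\mathcal U}$ and $d\mu=w\,dR$. With unit viscosity, as in [LY1, §4], the FENE system is

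$$
\begin{aligned}
&\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=\operatorname{div}\int_BR\otimes\nabla\mathcal U\,\psi\,dR,\qquad \operatorname{div}u=0,\\
&\partial_t\psi+u\cdot\nabla\psi=\operatorname{div}_R\big(-\sigma R\psi+w\nabla_R(\psi/w)\big),
\end{aligned}
$$

with no flux through $\partial B$ and $\int_B\psi\,dR=1$. In the co-rotational model, $\sigma=\nabla u-(\nabla u)^T$. A factor $\frac12$ in $\sigma$ would change nothing.

Let $\mathcal H$ be the space of mean-zero functions in $L^2(\mu)$, with inner product $(\cdot,\cdot)$ and norm $|\cdot|_0$. Let $\mathcal V\subset\mathcal H$ consist of those $h$ with $|h|_1:=\|\nabla_Rh\|_{L^2(\mu)}<\infty$. Define

$$
\langle Ah,\varphi\rangle=(\nabla_Rh,\nabla_R\varphi),\qquad \tau(h)=\int_BR\otimes\nabla\mathcal U\,h\,d\mu .
$$

The matrix $\tau(h)$ is symmetric. We write $\|\cdot\|$ for the norm of $L^2(dx)$ or $L^2(dx\,d\mu)$.

Set $\psi=w(1+g)$. Since $\sigma$ is antisymmetric, $\operatorname{div}_R(\sigma Rw)=0$, and the system becomes

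$$
\begin{aligned}
&\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=\operatorname{div}\tau(g),\qquad\operatorname{div}u=0,\\
&\partial_t(g,\varphi)+\operatorname{div}\big(u\,(g,\varphi)\big)+\langle Ag,\varphi\rangle=(g\,\sigma R,\nabla_R\varphi)\qquad(\varphi\in\mathcal V).
\end{aligned}\tag{1}
$$

A *weak solution* is a distributional solution of (1) of Leray type. That is, $(u,g)$ is weakly continuous in $L^2\times L^2_x\mathcal H$, is locally square integrable in time with values in $H^1\times L^2_x\mathcal V$, and satisfies

$$
\begin{aligned}
\|g(t)\|^2+2\int_s^t\|\nabla_Rg\|^2&\le\|g(s)\|^2,\\
\|u(t)\|^2+2\int_s^t\|\nabla u\|^2&\le\|u(s)\|^2-2\int_s^t\!\!\int\tau(g):\nabla u
\end{aligned}\tag{2}
$$

for $s=0$ and almost every $s>0$, and all $t\ge s$. For smooth solutions these are the usual energy identities.

### Previous results

For the Navier–Stokes equations with data in $L^1\cap L^2$, the rate $(1+t)^{-d/4}$ comes from the Fourier splitting method of Schonbek [S1] and Wiegner [W]. For (1), Schonbek [S2] obtained the rate $(1+t)^{-d/4+1/2}$ and conjectured $(1+t)^{-d/4}$.

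The decay theorem of Luo and Yin [LY1, Theorem 4.1] assumes

$$
u_0\in L^1\cap L^2,\qquad g_0\in L^2_x\mathcal H. \tag{H}
$$

It asserts that $\|g(t)\|$ decays exponentially, that $\|u(t)\|\le C_l\ln^{-l}(e+t)$ for every $l$ if $d=2$, and that for $d\ge3$

$$
\|u(t)\|\le C(1+t)^{-d/4}. \tag{3}
$$

Their argument uses Masmoudi's weighted Poincaré and stress inequalities [M]. It then applies Fourier splitting twice for $d\ge3$, and inductively for $d=2$.

The sequel [LY2] states (3) for $d=2$. It first treats small data. For large data it uses the logarithmic decay and Littlewood–Paley theory, and it assumes $u_0\in\dot B^0_{1,1}$ and an $L^1_x$ condition on $g_0$. Small strong solutions of the model with $\sigma=\nabla u$ are treated in [LLY], again by splitting and bootstrapping.

### Results

**Theorem 1.** *Let $d\ge2$. There is $\lambda=\lambda(d,k)>0$ such that every weak solution with data (H) satisfies*

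$$
\|g(t)\|\le e^{-\lambda t}\|g_0\|,\qquad \|u(t)\|\le C(1+t)^{-1/2}.
$$

*If also $g_0\in L^{d/(d-1)}_x\mathcal H$, then (3) holds. The constants depend only on $d$, $k$ and bounds for the indicated norms of the data.*

For $d=2$ the extra condition is already part of (H). Theorem 1 therefore contains the two-dimensional statements of [LY1, Theorem 4.1] and [LY2], and removes the additional hypotheses of [LY2]. Since the constants are uniform, the bounds also pass to weak limits of smooth solutions, as in the density argument of [LY1].

For $d\ge3$ the assertion of [LY1] cannot be proved as printed, because it is false. The next theorem determines when it holds. Let $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, and let $\Pi_\xi$ be the orthogonal projection onto $\xi^\perp$. For $|\xi|\le r_0:=\min(1,\sqrt\lambda/2)$ and $r\le r_0$, put

$$
b(\xi)=i\,\Pi_\xi\,\tau\big((A-|\xi|^2)^{-1}\hat g_0(\xi)\big)\,\xi,\qquad \beta(r)=\|b\|_{L^2(|\xi|<r)} .
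$$

**Theorem 2.**

(a) *Under (H), a weak solution satisfies (3) if and only if $\beta(r)=O(r^{d/2})$ as $r\to0$.*

(b) *Let $d\ge3$ and $d/2<\gamma<d-1$. For small $\varepsilon>0$, the data*

$$
u_0=0,\qquad g_0=\varepsilon(1+|x|^2)^{-\gamma/2}R_1R_2
$$

*satisfy (H) and $\psi_0>0$, and they generate a global strong solution. Every weak solution with these data satisfies, for large $t$,*

$$
\|u(t)\|\ge c\,t^{-\theta},\qquad \theta=\tfrac12\big(1+\gamma-\tfrac d2\big)\in\big(\tfrac12,\tfrac d4\big).
$$

For example, $d=3$ and $\gamma=7/4$ give $\theta=5/8<3/4$. Letting $\gamma\downarrow d/2$ or $\gamma\uparrow d-1$ shows that, for $d\ge3$, neither of the exponents $1/2$ and $d/(d-1)$ in Theorem 1 can be increased.

### What is simpler, and what is borrowed

The main simplification is Lemma 4. The convective contribution to $\hat u$ is at most $\int_0^t\|u\|\|\nabla u\|$. A Nash-type inequality bounds the logarithm of this integral by a power of the initial energy, before any decay is known. This one step replaces the bootstraps, the induction on logarithms and the reduction to small data. I have not found it in the literature. We also prove the two weighted inequalities directly, and we use no result of [LY1] or [LY2].

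The separation of low and high frequencies goes back to Nash [N] and Schonbek [S1]. Energy estimates at a fixed frequency were used for polymer models in [HZ, LLY]. The devices in Lemma 3 are classical. Theorem 2(a) is in the spirit of the decay characterizations for the Navier–Stokes equations [B] and the Oldroyd-B model [CFLW].

Sections 2 and 3 contain the whole proof of Theorem 1, and Section 4 proves Theorem 2. Section 5 gives a brief proof of the Liouville theorem of [LY1].

## 2. Two lemmas

**Lemma 3.** *There is $\lambda>0$ such that $\lambda|h|_0^2\le|h|_1^2$ and $|\tau(h)|\le|h|_1$ for all $h\in\mathcal V$.*

*Proof.* Let $R_\theta=\theta R+(1-\theta)R'$ for $0\le\theta\le1$. Since $w$ is radially decreasing, $w(R)w(R')\le w(0)w(R_\theta)$. Hence

$$
2|h|_0^2=\iint|h(R)-h(R')|^2d\mu\,d\mu'\le4w(0)\int_0^1\!\!\iint(|\nabla h|^2w)(R_\theta)\,dR\,dR'\,d\theta\le2^{d+2}w(0)|B|\,|h|_1^2 .
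$$

In the last step, $R_\theta$ replaces whichever of the variables $R,R'$ has coefficient at least $\frac12$.

Next, $w\nabla\mathcal U=-\nabla w$, and $w$ vanishes on $\partial B$. Integration by parts gives

$$
\tau_{ij}(h)=\int_B(\delta_{ij}h+R_i\partial_jh)\,d\mu=\int_BR_i\,\partial_jh\,d\mu, \tag{4}
$$

so $|\tau(h)|\le|h|_1$. To justify (4), use the compactly supported weight $(w-\epsilon)_+$ and let $\epsilon\to0$. The trace of the same computation for $|h|$ shows that $|h||R||\nabla w|\in L^1(B)$, so dominated convergence applies. ∎

For $y,D\ge0$, we write $y'\le-D$ if $y(t)+\int_s^tD\le y(s)$ for $s,t$ as in (2). Replace $y(t)$ by the infimum of $y(s)$ over admissible $s\le t$. This changes $y$ only on a null set, can only increase it, and makes it nonincreasing. The singular part of $y'$ is then nonpositive, so the differential inequalities below can be integrated as usual.

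**Lemma 4.** *Let $\alpha\ge2$ and $y'\le-D$, and put $K(t)=1+\int_0^t\sqrt{yD}$. Suppose that for almost every $t$,*

$$
y\le M\,(K^2r^\alpha+r^{-2}D)\qquad\text{for all }r>0. \tag{5}
$$

*Then $K\le C$ and $y\le C(1+t)^{-\alpha/2}$, where $C$ depends only on $\alpha$, $M$ and a bound for $y(0)$.*

*Proof.* It suffices to work on the interval where $y>0$. Choosing $r$ so that $MK^2r^\alpha=y/2$ gives

$$
D\ge c\,K^{-4/\alpha}y^{1+2/\alpha}. \tag{6}
$$

Since $K\ge1$ and $\alpha\ge2$, it follows that

$$
K'=D\sqrt{y/D}\le CK^{2/\alpha}y^{-1/\alpha}D\le-CK\,y^{-1/\alpha}y' .
$$

Dividing by $K$ and integrating, we get $\log K\le Cy(0)^{1-1/\alpha}$. Now (6) gives $y'\le-cy^{1+2/\alpha}$, so $y(t)^{-2/\alpha}\ge y(0)^{-2/\alpha}+ct$. ∎

## 3. Proof of Theorem 1

**Step 1: energy.** Put

$$
y=\|u\|^2+\|g\|^2,\qquad D=\|\nabla u\|^2+\|\nabla_Rg\|^2,
$$

and define $K$ as in Lemma 4. Lemma 3 gives $2\|\tau(g)\|\|\nabla u\|\le D$ and $\lambda\|g\|^2\le\|\nabla_Rg\|^2$. So (2) yields

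$$
y'\le-D,\qquad\|g(t)\|\le e^{-\lambda t}\|g_0\|. \tag{7}
$$

**Step 2: the stress at a fixed frequency.** Suppose that $h\in L^2_{\rm loc}\mathcal V$ solves $h'+Ah=f$ with $f\in L^2_{\rm loc}\mathcal V'$. Testing with $h$ gives

$$
(|h|_0^2)'+2|h|_1^2\le2|f|_{\mathcal V'}^2+\tfrac12|h|_1^2 .
$$

Multiply by $e^{\lambda t}$, use $\lambda|h|_0^2\le|h|_1^2$, and integrate:

$$
\int_0^\infty e^{\lambda t}|h|_1^2\,dt\le2|h(0)|_0^2+4\int_0^\infty e^{\lambda t}|f|_{\mathcal V'}^2\,dt. \tag{8}
$$

By (1), for almost every $\xi$ the function $h=\hat g(\cdot,\xi)$ solves such an equation, with

$$
\langle f,\varphi\rangle=-(i\xi\cdot\widehat{ug},\varphi)+(\widehat{g\sigma}R,\nabla_R\varphi).
$$

For $|\xi|\le1$, Cauchy–Schwarz in $x$ gives $|f|_{\mathcal V'}\le C(\|u\|+\|\nabla u\|)\|g\|$. By (7), the last integral in (8) is then bounded independently of $\xi$. Lemma 3 and Cauchy–Schwarz in $t$ give

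$$
\int_0^\infty|\tau(\hat g(t,\xi))|\,dt\le C\big(1+|\hat g_0(\xi)|_0\big)\qquad(|\xi|\le1). \tag{9}
$$

**Step 3: conclusion.** Duhamel's formula reads

$$
\hat u(t,\xi)=e^{-t|\xi|^2}\hat u_0+\int_0^te^{-(t-s)|\xi|^2}\,\Pi_\xi\big[i\tau(\hat g)\xi-\widehat{u\cdot\nabla u}\big]\,ds. \tag{10}
$$

We have $|\hat u_0|\le\|u_0\|_{L^1}$ and $|\widehat{u\cdot\nabla u}|\le\|u\|\|\nabla u\|\le K'$. So (9) implies

$$
|\hat u(t,\xi)|\le CK(t)+C|\xi|\,|\hat g_0(\xi)|_0\qquad(|\xi|\le1).
$$

Moreover,

$$
\int_{|\xi|<r}|\xi|^2|\hat g_0|_0^2\,d\xi\le Cr^\alpha
$$

holds with $\alpha=2$ by Plancherel. If $g_0\in L^{d/(d-1)}_x\mathcal H$, it holds with $\alpha=d$ by Hölder's inequality, because $\hat g_0\in L^d_\xi\mathcal H$ by Hausdorff–Young.

In either case, split $\|u\|^2$ at $|\xi|=r\le1$ to obtain

$$
y\le CK^2r^\alpha+r^{-2}\|\nabla u\|^2+\lambda^{-1}\|\nabla_Rg\|^2 .
$$

This gives (5) for $r\le1$. For $r\ge1$, (5) follows from $y\le y(0)$. Lemma 4 completes the proof. ∎

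## 4. Proof of Theorem 2

### Part (a)

By the case $\alpha=2$ above, $K$ is bounded. Let $|\xi|\le r_0$, and write $\hat g=e^{-tA}\hat g_0+h$. Then $h'+Ah=f$ with the same $f$ as before and $h(0)=0$. Thus (8) gives $\int_0^\infty|\tau(h)|\,dt\le C$.

All contributions to (10) are therefore uniformly bounded, except that of $e^{-sA}\hat g_0$. Since $(A-|\xi|^2)^{-1}=\int_0^\infty e^{s|\xi|^2}e^{-sA}ds$, this contribution equals

$$
e^{-t|\xi|^2}b(\xi)-i\int_t^\infty e^{(s-t)|\xi|^2}\,\Pi_\xi\,\tau(e^{-sA}\hat g_0)\,\xi\,ds .
$$

The last integral is at most $Ce^{-\lambda t/4}|\hat g_0(\xi)|_0$ in modulus. This follows from Cauchy–Schwarz, (8) with $f=0$, and $|\xi|^2\le\lambda/4$. Hence

$$
\big\|\hat u(t)-e^{-t|\xi|^2}b\big\|_{L^2(|\xi|<r)}\le C\big(r^{d/2}+e^{-\lambda t/4}\big)\qquad(r\le r_0). \tag{11}
$$

Taking $r=t^{-1/2}$ gives, for large $t$,

$$
\beta(t^{-1/2})\le C\|u(t)\|+Ct^{-d/4}. \tag{12}
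$$

So (3) implies $\beta(r)=O(r^{d/2})$.

Conversely, suppose that $\beta(r)=O(r^{d/2})$. Put $\tilde y=y+e^{-\lambda t/2}$ and $\tilde D=D+\frac\lambda2e^{-\lambda t/2}$, so that $\tilde y'\le-\tilde D$. By (11) and the splitting of Step 3,

$$
\tilde y\le C(r^d+r^{-2}\tilde D)
$$

for $r\le r_0$. The same bound holds for $r\ge r_0$ because $\tilde y$ is bounded. Lemma 4 with $\alpha=d$ gives (3). ∎

### Part (b)

Write $g_0=a(x)\phi(R)$, with $a=\varepsilon(1+|x|^2)^{-\gamma/2}$ and $\phi=R_1R_2\in\mathcal V$. Since $\gamma>d/2$, the function $a$ lies in every $H^m$. Also $|g_0|\le\varepsilon/2$. So (H) holds and $\psi_0>0$.

*Existence.* This is the standard small-data argument, as in [M]. Fix an integer $m>1+d/2$ and put

$$
X=\|u\|_{H^m}^2+\|g\|_{H^m_x\mathcal H}^2,\qquad Z=\|\nabla u\|_{H^m}^2+\|g\|_{H^m_x\mathcal V}^2 .
$$

Apply the energy estimate of Step 1 to all $x$-derivatives $\partial^\kappa$ with $|\kappa|\le m$. The nonlinear terms are controlled by Lemma 3 and the Sobolev product estimates

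$$
\|[\partial^\kappa,u\cdot\nabla]v\|\le C\|\nabla u\|_{H^{m-1}}\|\nabla v\|_{H^{m-1}}\quad(v=u,g),\qquad \|g\sigma\|_{H^m}\le C\|\nabla u\|_{H^m}\|g\|_{H^m}.
$$

The result is $X'+Z\le CX^{1/2}Z$.

The same estimate holds for the approximations obtained by a frequency cutoff in $x$ and a Galerkin projection in $R$. For small $\varepsilon$ these are therefore global, with $X(t)+\frac12\int_0^tZ\le X(0)$. By the Aubin–Lions lemma, along a subsequence $u$ and $\nabla u$ converge strongly in $L^2_{\rm loc}$, while $g$ converges weakly. The limit is a global strong solution of (1), and it satisfies (2) with equality.

*Lower bound.* By (4) and the symmetry of $\tau$, we have $2\tau_{ij}(h)=(\nabla_Rh,\nabla_R(R_iR_j))$. This is the identity behind Giesekus' formula for the stress. Taking $h=A^{-1}\phi$ gives

$$
\tau(A^{-1}\phi)=\tfrac12\int_BR\otimes R\,\phi\,d\mu=\tfrac12|\phi|_0^2\,(e_1\otimes e_2+e_2\otimes e_1).
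$$

In particular $\Pi_{e_1}\tau(A^{-1}\phi)e_1\ne0$. By continuity, $|b(\xi)|\ge c|\xi||\hat a(\xi)|$ for all small $\xi$ in an open cone around $e_1$.

Next, $a=c\int_0^\infty s^{\gamma/2-1}e^{-s}e^{-s|x|^2}ds$, and the integral converges in $L^2$. Hence, for $0<|\xi|\le1$,

$$
\hat a(\xi)=c\int_0^\infty s^{(\gamma-d)/2-1}e^{-s-|\xi|^2/(4s)}\,ds\ge c|\xi|^{\gamma-d},
$$

as one sees by keeping only $|\xi|^2\le s\le2|\xi|^2$.

Integrating over the cone gives $\beta(r)\ge cr^{1+\gamma-d/2}=cr^{2\theta}$ for small $r$. Since $\theta<d/4$, (12) yields $\|u(t)\|\ge ct^{-\theta}$ for large $t$. ∎

**Where the earlier argument fails.** With $F=\|\nabla_Rg\|^2$, display (4.27) of [LY1] uses

$$
\int_0^t(1+t')^{d-1}\int_0^{t'}F(s)\,ds\,dt'\lesssim(1+t)^{d/2}+\int_0^t(1+s)^dF(s)\,ds .
$$

If $F\not\equiv0$, the left side grows like $t^d$. The right side is $O(t^{d/2})$, because $\int_t^\infty F$ decays exponentially. The same absorption step is used for $d=2$ in [LY1] and [LY2]. Those two-dimensional conclusions are nevertheless true, by Theorem 1.

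## 5. The Liouville theorem

Lemma 3 also gives a brief proof of [LY1, Theorem 3.2]. The method is Galdi's cutoff argument [G], as in [LY1]. Neither the entropy-integrability hypothesis nor the nonlinear stress inequality used there is needed.

In this section $\sigma=\nabla u$ and the viscosity is any $\nu>0$. As before, the no-flux condition means that test functions in $H^1(\mu)$ are allowed.

**Theorem 5.** *Let $(u,\psi)$ be a stationary weak solution, and put $f=\psi/w$. Assume that*

$$
u\in L^\infty\cap L^{3d/(d-1)},\quad\nabla u\in L^2,\quad\nabla_Rf\in L^2(dx\,d\mu),\quad\int f\,d\mu=1,\quad0<C_1\le f\le C_2 .
$$

*Then $u=0$ and $\psi=w$.*

*Proof.* Put $g=f-1$, $\tau=\tau(g)$ and $S=\int(f\log f-f+1)\,d\mu$. Since $0\le S\le C|g|_0$, Lemma 3 gives $\tau,S\in L^2$.

Let $p_1=\sum\mathcal R_i\mathcal R_j(u_iu_j)$ and $p_2=-\sum\mathcal R_i\mathcal R_j\tau_{ij}$, where $\mathcal R_i$ are the Riesz transforms. The field $\nabla(p-p_1-p_2)$ is harmonic, and it is a finite sum of derivatives of functions in spaces $L^q$ with $q<\infty$. It therefore vanishes, and we may take $p=p_1+p_2$.

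Test the two equations with $\eta u$ and $\eta\log f$, where $\eta\in C_c^\infty(\mathbb R^d)$. The second test is justified by first mollifying in $x$. Indeed, for $u\in W^{1,1}_{\rm loc}$ and bounded $f$, the commutator $u\cdot\nabla f_\epsilon-(u\cdot\nabla f)_\epsilon$ tends to $0$ in $L^1_{\rm loc}$ [DL, Lemma II.1], while $\nabla_R\log f_\epsilon\to\nabla_R\log f$ in $L^2$.

By (4), the drag term $\int\sigma R\cdot\nabla_Rf\,d\mu$ equals $\tau:\nabla u$, so it cancels the stress term. We obtain

$$
Q:=\nu|\nabla u|^2+\int_B\frac{|\nabla_Rf|^2}{f}\,d\mu=\operatorname{div}J,
$$

where

$$
J=\Big[\tfrac\nu2\nabla|u|^2+\tau u-(p_2+S)u\Big]-\Big[\tfrac12|u|^2+p_1\Big]u .
$$

The first bracket is bounded by $|u|$ times an $L^2$ function. Also $u\in L^{2d/(d-2)}$, by Sobolev's inequality if $d\ge3$ and by boundedness if $d=2$. So the first bracket lies in $L^{d/(d-1)}$. The cubic term lies in the same space because $u\in L^{3d/(d-1)}$.

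Take $\eta\ge0$ equal to $1$ on the unit ball. Then

$$
\int Q\,\eta(x/\rho)\,dx\le\|\nabla\eta\|_{L^d}\,\|J\|_{L^{d/(d-1)}(|x|>\rho)}\longrightarrow0\qquad(\rho\to\infty).
$$

Hence $Q=0$, which gives $u=0$ and $f=1$. ∎

The same proof covers the mixed-norm variant [LY1, Theorem 3.3] when all exponents lie in $[3,\infty)$. There $d=3$ and $u_i\in L^{p_i}_{x_1}L^{q_i}_{x_2}L^{r_i}_{x_3}$, with $\frac1{p_i}+\frac1{q_i}+\frac1{r_i}=\frac23$. Riesz transforms are bounded on mixed-norm spaces with exponents in $(1,\infty)$ [L]. So each cubic term of $J$ lies in a mixed-norm space whose exponents are in $[1,\infty)$ and have reciprocal sum $2$. The dual norm of $\nabla[\eta(x/\rho)]$ is independent of $\rho$, and we conclude as above. The statement in [LY1] also allows exponents below $3$, but its Hölder step does not, and I make no claim in that range.
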